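\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\Ass}{\mathcal{A}ss}
\newcommand{\NOp}{\mathrm{NOp}}
\newcommand{\IB}{\mathrm{IBimod}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\lft}{{\leftarrow}}
\newcommand{\rgt}{{\rightarrow}}
\newcommand{\upp}{{\uparrow}}
\newcommand{\dwn}{{\downarrow}}
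\newcommand{\ctr}{{\bullet}}

\title{Cells of thickened trees and double delooping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Turchin-Dwyer-Hess double delooping theorem for multiplicative operads. Both sides are computed by one homotopy limit, indexed by the cells of thickened planar trees, and no bimodules are involved. We also give a short proof of De Leger's cofinality theorem for polynomial monads, on which the earlier direct double delooping was based.
\end{abstract}

\noindent\emph{Keywords:} operads, planar trees, cofinality, delooping.

\section{Introduction}

In \cite{deleger}, De Leger proved that a certain morphism of polynomial monads is homotopically cofinal. From this he deduced the Turchin-Dwyer-Hess theorem \cite{dwyerhess,turchin}, obtaining both loop coordinates at once. We will give simpler proofs of these two results. Let $\Ass$ be the terminal non-symmetric operad. A \emph{multiplicative operad} is a non-symmetric operad $\cO$ with a map $\Ass\to\cO$, and it has an associated cosimplicial object $\cO^\bullet$ \cite{mccluresmith}.

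\begin{theorem}[Turchin, Dwyer-Hess]\label{thm:tdh}
Let $\cO$ be a multiplicative operad in simplicial sets, with $\cO_0$ and $\cO_1$ weakly contractible. There is a natural weak equivalence
\[
\Omega^2\Map_{\NOp}(\Ass,\cO)\sim\Tot(\cO^\bullet).
\]
Here $\Map_{\NOp}$ is the derived mapping space of simplicial non-symmetric operads, based at the given map, and $\Tot=\holim_\Delta$ is the homotopy totalization.
\end{theorem}

Combined with the work of Sinha \cite{sinha}, this gives a double delooping of the space of long knots modulo immersions. The proofs in \cite{batanindeleger,dwyerhess,turchin} consist of two single deloopings, with a category of bimodules in between. The deduction in \cite{deleger} uses left properness of the category of operads, model structures on the fibres of a Grothendieck construction, and a comparison of four further classifiers. Generalisations can be found in \cite{boavidaweiss,deleger2,delegergrego,ducoulombierturchin}.

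Our proof uses only the cotriple resolution and the basic properties of homotopy limits. The mapping space is the homotopy limit, over planar trees $T$, of the products $\prod_v\cO_{|v|}$. Thicken $T$ to a disc, with a polygon for each vertex and a segment for each edge. Put $\cO_{|v|}$ on the polygon of $v$, put $\cO_1$ on the segments and put $\cO_0$ on the remaining cells. If $\cO_0$ and $\cO_1$ are contractible, the homotopy limit over the disc is $\prod_v\Omega^2\cO_{|v|}$. On the other hand, the category of all cells of all trees is cofinal in $\Delta$. So the homotopy limit over this category computes both sides of the theorem.

Several ingredients come from earlier work. Labelling vertices by the five cells of a disc, and using smooth functors to compare categories of labelled trees, are ideas of \cite{deleger}. The formula for the mapping space is a planar case of a result of Cisinski and Moerdijk \cite{cisinskimoerdijk}, and we prove it by the method of \cite[Proposition 4.3]{bhr}. Our functor to $\Delta$ is a variant, for trees with a marked cell, of the boundary functor of Walde \cite{walde}. See also \cite{burkin,hoang}, where $\Delta$ appears as the twisted arrow category of the associative operad. What we add is the use of the category of cells, through Lemmas \ref{lem:cells} and \ref{lem:cofinal}.

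The paper is organised in three further sections. Section \ref{sec:prelim} collects what we need about homotopy limits and trees. In Section \ref{sec:monads} we prove De Leger's cofinality theorem (Theorem \ref{thm:monads}). We keep his reduction to posets of labellings, and replace his double induction by an explicit contraction. Section \ref{sec:tdh} contains the proof of Theorem \ref{thm:tdh}. It does not depend on Section \ref{sec:monads}.

\section{Homotopy theory for diagrams of trees}\label{sec:prelim}

\subsection{Homotopy limits and smooth functors}

We write $N$ for the nerve, and call a category \emph{contractible} if its nerve is weakly contractible. For a diagram $Y$ of Kan complexes on $I$, the space $\holim_IY$ is the simplicial set of natural transformations $N(I/-)\to Y$. A functor $u:I\to J$ is \emph{left cofinal} if all the comma categories $u/j$ are contractible. We use three standard facts.
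\begin{itemize}
\item[(H1)] Homotopy limits preserve objectwise weak equivalences. If $u:I\to J$ is left cofinal, then $\holim_JY\to\holim_IYu$ is a weak equivalence \cite[Chapter XI]{bousfieldkan}.
\item[(H2)] For a functor $q:\cE\to\cB$ and a diagram $Y$ on $\cE$, we have $\holim_\cE Y\sim\holim_{b\in\cB}\holim_{b/q}Y$, naturally in $Y$ and in the category $\cE$ over $\cB$. This is the pointwise formula for homotopy right Kan extensions \cite{cisinskiimages}.
\item[(H3)] A functor $q:\cE\to\cB$ induces a weak equivalence of nerves if all the $b/q$, or all the $q/b$, are contractible (Quillen's Theorem A \cite{quillen}).
\end{itemize}

\begin{definition}[{see \cite[Proposition 5.3.4]{cisinski}}]
Let $q:\cE\to\cB$ be a functor, with fibres $\cE_b$. Given $x\in\cE$ and $\beta:b\to q(x)$, the objects of the \emph{lifting category} are the arrows $x'\to x$ over $\beta$. Its morphisms are the arrows of $\cE_b$ commuting with them. We call $q$ \emph{smooth} if all its lifting categories are contractible.
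\end{definition}

\begin{lemma}\label{lem:smooth}
Let $q:\cE\to\cB$ be smooth.
\begin{itemize}
\item[(a)] Let $\cE'\to\cB$ be smooth, $u:\cE'\to\cE$ a functor over $\cB$, and $Y$ a diagram on $\cE$. If $\holim_{\cE_b}Y\to\holim_{\cE'_b}Yu$ is a weak equivalence for all $b$, then so is $\holim_{\cE}Y\to\holim_{\cE'}Yu$.
\item[(b)] If the fibres of $q$ are contractible, then $q$ induces a weak equivalence of nerves.
\end{itemize}
\end{lemma}

\begin{proof}
The comma categories of the inclusion $\cE_b\to b/q$ are the lifting categories, so this inclusion is left cofinal. Now (a) follows from (H1) and (H2). For (b), apply (H3) first to these inclusions and then to $q$.
\end{proof}

\subsection{The category of planar trees}

A \emph{tree} is an isomorphism class of finite planar rooted trees, drawn with the root at the bottom. A vertex $v$ has one output edge and $|v|\geq0$ input edges. The root and the leaves are edges, and we allow the tree $\eta$ with one edge and no vertex. A \emph{subtree} is either a single edge, or a non-empty connected set of vertices with all the adjacent edges.

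Let $\cT$ be the opposite of the planar dendroidal category. Its objects are the trees. An arrow $T\to S$ consists of a tree $T_w$ with $|w|$ leaves for each vertex $w$ of $S$, and an identification of the result of substituting the $T_w$ into $S$ with a subtree of $T$. The arrow is \emph{active} if this subtree is all of $T$. We regard the $T_w$ as subtrees of $T$. Their sets of vertices are disjoint, and $T_w$ may be a single edge when $|w|=1$. Each edge $d$ of $S$ determines an edge $T_d$ of $T$. Arrows are composed by substitution.

A non-symmetric operad $\cO$ defines a functor on $\cT$ by
\[
\cO(T)=\prod_{v\in T}\cO_{|v|}.
\]
An arrow $T\to S$ acts by composing the operations in each $T_w$ and forgetting the other factors. When $T_w=\eta$, the composite is the unit.

\subsection{Computation of the mapping space}

\begin{lemma}\label{lem:nerve}
For a non-symmetric operad $\cO$ in Kan complexes, there is a natural weak equivalence $\Map_{\NOp}(\Ass,\cO)\sim\holim_{T\in\cT}\cO(T)$.
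\end{lemma}

\begin{proof}
Let $R$ be an operad in sets, and let $\cT_R$ be the category of elements of $R(-)$. Its objects are trees with vertices decorated by operations of $R$. The space $\holim_{\cT_R}\cO(-)$ is the derived space of natural transformations $R(-)\to\cO(-)$. It receives a natural map $\nu_R$ from the simplicial set $\Hom(R,\cO)$ of operad maps.

We claim that $\nu_R$ is a weak equivalence if $R$ is free. Let $\cI\subset\cT_R$ be the full subcategory of trees decorated by generators. Its arrows are restrictions to subtrees. The inclusion of $\cI$ is left cofinal, since each comma category has a terminal object, obtained by expanding all decorations into trees of generators. Let $\cI_0\subset\cI$ be the full subcategory of trees with at most one vertex. For $U\in\cI$, the category $U/\cI_0$ consists of the vertices and edges of $U$, with an arrow from each vertex to each adjacent edge. Since $\cO(\eta)$ is a point, $\holim_{U/\cI_0}\cO(-)=\cO(U)$. By (H1) and (H2), the restrictions
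\[
\holim_{\cT_R}\cO(-)\longrightarrow\holim_{\cI}\cO(-)\longrightarrow\holim_{\cI_0}\cO(-)=\prod_{\text{generators }g}\cO_{|g|}=\Hom(R,\cO)
\]
are weak equivalences. Their composite with $\nu_R$ is the identity, which proves the claim.

Now let $R_\bullet\to\Ass$ be the cotriple resolution of $\Ass$ by free operads. Its homotopy colimit is $\Ass$, so
\[
\Map_{\NOp}(\Ass,\cO)\sim\holim_{k\in\Delta}\Hom(R_k,\cO)\sim\holim_{k\in\Delta}\holim_{\cT_{R_k}}\cO(-).
\]
For each $T$, the simplicial set $R_\bullet(T)$ is a finite product of contractible ones. Hence the homotopy colimit of the diagrams $R_k(-)$ is the terminal diagram, and the right-hand side is $\holim_\cT\cO(-)$.
\end{proof}

\section{Cofinality result for polynomial monads}\label{sec:monads}

\subsection{The morphism and its classifier}

Order the set $\{A,B,C,D,E\}$ by $A,B<C,D<E$. Of two distinct vertices of a tree, either one is \emph{below} the other, meaning on its path to the root, or one is \emph{to the left} of the other.

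\begin{definition}
A labelling $\lambda$ of the vertices of a tree by this set is \emph{admissible} if
\begin{itemize}
\item[(1)] whenever $v$ is below $v'$, we have $\lambda_v=A$ or $\lambda_{v'}=B$;
\item[(2)] whenever $v$ is to the left of $v'$, we have $\lambda_v\notin\{D,E\}$ or $\lambda_{v'}\notin\{C,E\}$.
\end{itemize}
\end{definition}

Condition (1) says that the tree can be drawn with the labels $A$ under a horizontal line, the labels $B$ over it, and the others on it. Condition (2) says that the labels on the line read $C\cdots C\,E\,D\cdots D$, where $E$ may be absent. So this is the condition of lying on a line and a point of \cite{deleger}.

The polynomial monad $\NOp_5$ has colours $\{A,B,C,D,E\}\times\mathbb N$. An operation with target $(l,n)$ is a tree with $n$ leaves and a labelling $\lambda$ with all $\lambda_v\leq l$. Its inputs are the vertices $v$, with colours $(\lambda_v,|v|)$, and multiplication is substitution. The admissibly labelled trees are closed under substitution, and form a submonad $\IB_5$. These are the two monads of \cite[Section 3.2]{deleger}. There the algebras of $\IB_5$ are described as two operads, two pointed bimodules and a pointed infinitesimal bimodule, but we will only need the operations.

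A morphism of polynomial monads is \emph{homotopically cofinal} if its classifier is contractible in each colour \cite{batanindeleger}. For a morphism which is the identity on colours, the classifier has the following description \cite{bataninberger}. Its objects are the operations of the target monad. An arrow into an operation $b$ is a choice, for each input of $b$, of an operation of the source monad with that target colour. The domain of this arrow is the result of the substitution.

For the inclusion $\IB_5\to\NOp_5$ and the colour $(l,n)$, we obtain the following category $\mathcal X$. Its objects are labelled trees $(T,\lambda)$ with $n$ leaves and labels at most $l$. An arrow $(T,\lambda)\to(S,\kappa)$ is an active arrow $T\to S$ such that, on each $T_w$, the labelling $\lambda$ is admissible and at most $\kappa_w$.

\begin{theorem}[De Leger]\label{thm:monads}
The inclusion $\IB_5\to\NOp_5$ is homotopically cofinal.
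\end{theorem}

\subsection{Contraction of the classifier}

Let $\chi(l,T)$ be the set of admissible labellings of $T$ with labels at most $l$, ordered pointwise.

\begin{lemma}\label{lem:sweep}
The poset $\chi(l,T)$ is contractible.
\end{lemma}

\begin{proof}
For $l=A$ or $l=B$ it is a point. Reflection exchanges $C$ and $D$, so we may assume that $l$ is $C$ or $E$. List the vertices as $v_1,\dots,v_k$, each one after those below it and those to its left. Let $\chi_j$ be the subposet where $v_1,\dots,v_j$ have label $A$. Define two monotone self-maps of $\chi_{j-1}$ which change only the label of $v_j$. The map $r$ turns $B$ into $C$ and $D$ into $E$, and keeps any other label. The map $s$ turns every label into $A$.

Both maps preserve admissibility. Indeed, (1) and (2) hold for any pair whose earlier vertex has label $A$, so only the pairs $(v_j,v_i)$ with $i>j$ have to be checked. For $s$ the same remark applies. For $r$, the conditions depend only on whether the label of $v_j$ is $A$ and whether it lies in $\{D,E\}$, and $r$ changes neither.

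We have $\mathrm{id}\leq r\geq s$, and $s$ is a retraction onto $\chi_j$. Hence $\chi_{j-1}$ and $\chi_j$ have homotopy equivalent nerves. Finally, $\chi_0=\chi(l,T)$ and $\chi_k$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monads}]
Forgetting labels is a functor from $\mathcal X$ to the category of trees with $n$ leaves and active arrows, in which the corolla is terminal. The lifting category of $T\to S$ at $(S,\kappa)$ is $\prod_w\chi(\kappa_w,T_w)$, so the functor is smooth by Lemma \ref{lem:sweep}. Each fibre has a terminal object, the constant labelling $l$. By Lemma \ref{lem:smooth}(b), $\mathcal X$ is contractible.
\end{proof}

\section{Double delooping theorem}\label{sec:tdh}

In this section $\cO$ is a multiplicative operad. After applying $\mathrm{Ex}^\infty$, which preserves finite products, we may assume that each $\cO_n$ is a Kan complex. It is based at the image $\mu_n$ of $\Ass_n$. In $\cO^\bullet$, a monotone map $\phi:[m]\to[n]$ acts by
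\begin{equation}\label{eq:cosimplicial}
x\longmapsto\mu_{a+1+b}\circ_{a+1}x\bigl(\mu_{\phi(1)-\phi(0)},\dots,\mu_{\phi(m)-\phi(m-1)}\bigr),\qquad a=\phi(0),\quad b=n-\phi(m).
\end{equation}
The hypothesis on $\cO_0$ and $\cO_1$ will only be used in Subsection \ref{sub:proof}.

\subsection{Labelled trees and double loops}

Let $P$ be the poset with five elements
\[
\lft,\ \rgt\quad<\quad\upp,\ \dwn\quad<\quad\ctr,
\]
and let $\partial P=P\setminus\{\ctr\}$. Then $N\partial P$ is a circle and $NP$ is the cone on it. We put $S^2=NP/N\partial P$.

\begin{definition}
The objects of the category $\cL$ are pairs $(T,\lambda)$, where $\lambda$ is any labelling of the vertices of $T$ by $P$. An arrow $(T,\lambda)\to(S,\kappa)$ is an arrow $T\to S$ of $\cT$ such that $\lambda_v\leq\kappa_w$ for all vertices $w$ of $S$ and $v$ of $T_w$. We let $Y(T,\lambda)\subset\cO(T)$ be the subspace where the coordinate at $v$ is the base point whenever $\lambda_v\neq\ctr$.
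\end{definition}

Since base points compose to base points, $Y$ is a diagram on $\cL$. The projection $\cL\to\cT$ is smooth, because its lifting categories are posets with a greatest element.

\begin{lemma}\label{lem:restriction}
Let $\cE\to\cT$ be a smooth functor whose fibres are posets, and let $u:\cE\to\cL$ be a functor over $\cT$. For a vertex $v$ of a tree $T$, let $u_v:\cE_T\to P$ give the label of $v$. Suppose that all the induced maps
\[
N\cE_T/N(u_v^{-1}\partial P)\longrightarrow S^2
\]
are weak equivalences. Then $\holim_\cL Y\to\holim_\cE Yu$ is a weak equivalence.
\end{lemma}

\begin{proof}
On $\cE_T$, the diagram $Yu$ is a product over the vertices $v$. The factor at $v$ equals $\cO_{|v|}$ where $u_v=\ctr$, and is the base point elsewhere. The definition of the homotopy limit therefore gives
\begin{equation}\label{eq:fibre}
\holim_{\cE_T}Yu=\prod_{v\in T}\Map_*\bigl(N\cE_T/N(u_v^{-1}\partial P),\,\cO_{|v|}\bigr).
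\end{equation}
The identity of $\cL$ also satisfies the hypothesis, since $\cL_T$ is the product of the factor $P$ at $v$ with a contractible poset. By two-out-of-three, $\holim_{\cL_T}Y\to\holim_{\cE_T}Yu$ is a weak equivalence. Now apply Lemma \ref{lem:smooth}(a).
\end{proof}

\begin{lemma}\label{lem:loops}
There is a natural weak equivalence $\holim_\cL Y\sim\Omega^2\Map_{\NOp}(\Ass,\cO)$.
\end{lemma}

\begin{proof}
The projection $\cT\times P\to\cT$ is smooth. Let $u:\cT\times P\to\cL$ be given by the constant labellings. Each $u_v$ is the identity of $P$, so Lemma \ref{lem:restriction} applies. By \eqref{eq:fibre},
\[
\holim_{\cT\times P}Yu=\holim_{T\in\cT}\Map_*\bigl(S^2,\cO(T)\bigr)=\Omega^2\holim_{T\in\cT}\cO(T).
\]
We conclude by Lemma \ref{lem:nerve}, whose equivalence respects base points by naturality for $\Ass\to\cO$.
\end{proof}

\subsection{Cells of a thickened tree}

The \emph{thickening} $\widehat T$ of a tree $T$ is the following regular cell complex. Each edge $e$ gives a transversal \emph{segment}, also called $e$, with left and right \emph{endpoints} $e^-$ and $e^+$. Each vertex $v$ gives a \emph{polygon}, also called $v$. Its sides are the segments of the adjacent edges, alternating with \emph{arcs} $v^0,\dots,v^{|v|}$ numbered from left to right. Here is the polygon of a binary vertex with output $e$ and inputs $e_1,e_2$:
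\[
\begin{tikzpicture}[scale=.8]
\draw[dashed] (-.7,0) -- (.7,0);
\draw[dashed] (-2,1.6) -- (-1.1,2.4);
\draw[dashed] (1.1,2.4) -- (2,1.6);
\draw[thick] (-.7,0) -- (-2,1.6);
\draw[thick] (.7,0) -- (2,1.6);
\draw[thick] (-1.1,2.4) to[bend right=35] (1.1,2.4);
\fill (-.7,0) circle (2pt);
\fill (.7,0) circle (2pt);
\fill (-2,1.6) circle (2pt);
\fill (2,1.6) circle (2pt);
\fill (-1.1,2.4) circle (2pt);
\fill (1.1,2.4) circle (2pt);
\node at (0,1.1) {$v$};
\node at (0,-.35) {$e$};
\node at (-1,-.3) {$e^-$};
\node at (1.15,-.3) {$e^+$};
\node at (-1.75,.65) {$v^0$};
\node at (0,2.45) {$v^1$};
\node at (1.8,.65) {$v^2$};
\node at (-1.85,2.25) {$e_1$};
\node at (1.85,2.25) {$e_2$};
\end{tikzpicture}
\]
The polygon of a nullary vertex has two sides, $e$ and $v^0$. The complex $\widehat T$ is a disc, or a segment if $T=\eta$. Its \emph{shore} is the subcomplex of endpoints and arcs. If $T$ has $n$ leaves, the shore has $n+1$ components, each a point or an interval. We number them $0,\dots,n$ from left to right.

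Given an arrow $T\to S$ and a cell $\tau$ of $\widehat S$, we define a subcomplex $\widehat T_\tau\subset\widehat T$. If $\tau$ is a vertex or an edge, it is the thickening of $T_\tau$. If $\tau=d^\pm$, it is the corresponding endpoint of $T_d$. If $\tau=w^i$, it is the $i$-th component of the shore of $\widehat T_w$. In every case $\widehat T_\tau$ is contractible. It is monotone in $\tau$ and compatible with composition, and for an identity arrow it is the closed cell $\bar\tau$.

\begin{definition}
The objects of the \emph{category of cells} $\cC$ are pairs $(T,\sigma)$, where $\sigma$ is a cell of $\widehat T$. An arrow $(T,\sigma)\to(S,\tau)$ is an arrow $T\to S$ of $\cT$ such that $\sigma\subset\widehat T_\tau$.
\end{definition}

The fibre $\cC_T$ of the projection $\cC\to\cT$ is the face poset of $\widehat T$. The lifting categories are the face posets of the complexes $\widehat T_\tau$, so this projection is smooth.

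We now record the position of a cell $\sigma$ relative to a vertex $v$. Let $e$ be the output of $v$. The \emph{stem} of $v$ consists of the segments and polygons on the path from $e$ down to the root, including $e$. Define $\lambda^\sigma_v\in P$ to be
\begin{itemize}
\item $\ctr$ if $\sigma=v$;
\item $\upp$ if $\sigma\neq v$ lies in the component of $\widehat T\setminus\bar e$ which contains $v$;
\item $\dwn$ if $\sigma$ belongs to the stem;
\item $\lft$ or $\rgt$ otherwise, according to the side of the stem on which $\sigma$ lies.
\end{itemize}
The cells of the last kind form two disjoint connected subcomplexes. One contains the left endpoints of the segments of the stem, and the other contains the right endpoints.

\begin{lemma}\label{lem:cells}
The assignment $\Lambda(T,\sigma)=(T,\lambda^\sigma)$ is a functor $\cC\to\cL$ over $\cT$, and the map $\holim_\cL Y\to\holim_\cC Y\Lambda$ is a weak equivalence.
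\end{lemma}

\begin{proof}
Take an arrow $(T,\sigma)\to(S,\tau)$, a vertex $w$ of $S$ and a vertex $v$ of $T_w$. We must show that $\lambda^\sigma_v\leq\lambda^\tau_w$. This is clear if $\tau=w$.

If $\lambda^\tau_w\notin\{\upp,\ctr\}$, then $\widehat T_\tau$ does not extend above the root segment of $T_w$. Hence $\lambda^\sigma_v\notin\{\upp,\ctr\}$. If $\lambda^\tau_w\notin\{\dwn,\ctr\}$, then $\widehat T_\tau$ lies in the shore, or in a branch which is off the path from the root to $v$. Hence $\lambda^\sigma_v\notin\{\dwn,\ctr\}$. This settles the cases $\lambda^\tau_w=\dwn$ and $\lambda^\tau_w=\upp$.

It also shows that the union of the $\widehat T_\tau$ with $\lambda^\tau_w=\lft$ consists of cells in position $\lft$ or $\rgt$ relative to $v$. This union is connected and contains the left endpoint of the root of $T_w$, so all its cells are in position $\lft$. The case $\rgt$ is symmetric. Thus $\Lambda$ is a functor.

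It remains to check the hypothesis of Lemma \ref{lem:restriction}. The only cell in position $\ctr$ relative to $v$ is the maximal cell $v$. So the quotient in that lemma is the polygon $v$ modulo its boundary, and the map to $S^2$ is the suspension of the map from this boundary to $N\partial P$. Going round the boundary, we meet $e$ in position $\dwn$, then $e^-$ in position $\lft$, then an open interval of cells in position $\upp$, and finally $e^+$ in position $\rgt$. This map of circles has degree $\pm1$.
\end{proof}

\subsection{A cofinal functor to the simplex category}

Let $p(T,\sigma)$ be the ordered set of components of the intersection of $\bar\sigma$ with the shore. It is $[\,|v|\,]$ for a polygon $v$, it is $[1]$ for a segment, and it is $[0]$ for an arc or an endpoint. For an arrow $(T,\sigma)\to(S,\tau)$, the components of the intersection of $\widehat T_\tau$ with the shore are numbered by $p(S,\tau)$. The inclusion $\bar\sigma\subset\widehat T_\tau$ therefore induces a monotone map $p(T,\sigma)\to p(S,\tau)$, and we obtain a functor
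\[
p:\cC\longrightarrow\Delta.
\]
For an arrow $(T,v)\to(S,w)$ between polygons, the monotone map sends $i$ to the number of leaves of $T_w$ which lie to the left of the arc $v^i$.

\begin{lemma}\label{lem:cofinal}
The functor $p$ is left cofinal.
\end{lemma}

\begin{proof}
Let $\cV\subset\cC'\subset\cC$ be the full subcategories where the cell is a polygon, respectively a polygon or an arc. Fix $n$, and write $\cV/n$, $\cC'/n$ and $\cC/n$ for the comma categories of $p$ over $[n]$. We show in three steps that $\cC/n$ is contractible.

\emph{Step 1: segments and endpoints.} Let $\sigma$ be $e$, $e^-$ or $e^+$. Insert a unary vertex $z$ on the edge $e$ to get a tree $T'$, and let $\sigma'$ be $z$, $z^0$ or $z^1$ respectively. Substituting $\eta$ for $z$ gives an arrow $(T,\sigma)\to(T',\sigma')$, which $p$ sends to an identity. Consider any arrow $(T,\sigma)\to(S,\tau)$ where $\tau$ is a polygon $w$ or one of its arcs. Then $e$ is an edge of $T_w$. The arrow factors through $(T',\sigma')$ in exactly one way, namely by inserting $z$ into $T_w$. So $\cC'/n$ is a reflective subcategory of $\cC/n$, and it suffices to show that $\cC'/n$ is contractible.

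\emph{Step 2: arcs.} Given $(T,v^i)$, attach a new input to $v$ at the arc $v^i$ and close it with a nullary vertex $s$. Call the result $T^+$. Contracting the new edge, and the identity of $T^+$, give arrows
\begin{equation}\label{eq:stump}
(T,v^i)\longleftarrow(T^+,s^0)\longrightarrow(T^+,s),
\end{equation}
which $p$ sends to identities. For an object of $\cV$, take the zigzag of identities instead.

These zigzags are functorial on $\cC'$. An arrow $(T,v^i)\to(S,w^j)$ induces an arrow $T^+\to S^+$ matching the new nullary vertices, because $v^i$ lies on the $j$-th component of the shore of $\widehat T_w$. This arrow commutes with the contractions. An arrow $(T,v^i)\to(S,w)$ induces the composite $T^+\to T\to S$. There is no arrow from a polygon to an arc. Thus \eqref{eq:stump} makes the identity of $\cC'/n$ homotopic to a functor with values in $\cV/n$. It now suffices to show that $\cV/n$ is contractible.

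\emph{Step 3: polygons.} We apply (H3) to $\cV/n\to\Delta/[n]$, whose target has a terminal object. The comma category under $\psi:[m]\to[n]$ has objects $(T,v,\phi,\theta)$, where
\[
[m]\xrightarrow{\ \phi\ }p(T,v)\xrightarrow{\ \theta\ }[n]
\]
is a factorisation of $\psi$. Let $T^\phi$ be obtained from $T$ by replacing $v$ with the tree of formula \eqref{eq:cosimplicial}. This tree has a middle vertex $x$ with $m$ inputs. The $i$-th input of $x$ carries a vertex with $\phi(i)-\phi(i-1)$ inputs. The output of $x$ enters a lower vertex, which has $\phi(0)$ further inputs to the left and $|v|-\phi(m)$ to the right. Contracting this tree back to $v$, and restricting to the corolla $t_m$ of $x$, give arrows
\begin{equation}\label{eq:threelevel}
(T,v,\phi,\theta)\longleftarrow(T^\phi,x,\mathrm{id},\psi)\longrightarrow(t_m,x,\mathrm{id},\psi).
\end{equation}

This zigzag is also functorial. Take an arrow $f:(T,v,\phi,\theta)\to(S,w,\phi',\theta')$, so that $\phi'=p(f)\phi$. The vertex $x$ cuts the subtree of $T^\phi$ corresponding to $T_w$ into a lower part and $m$ upper parts. Since $\phi'=p(f)\phi$, the leaves of these parts match the inputs of the new lower and upper vertices of $S^{\phi'}$. We get an arrow $T^\phi\to S^{\phi'}$ which matches the middle vertices and agrees with $f$ away from $w$. It commutes with both arrows of \eqref{eq:threelevel}. The right-hand term of \eqref{eq:threelevel} is constant, so the comma category is contractible.
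\end{proof}

\subsection{Proof of the delooping}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:tdh}]
We compare the diagrams $Y\Lambda$ and $\cO^\bullet p$ on $\cC$. At a polygon $v$, both have value $\cO_{|v|}$. At any other cell, $Y\Lambda$ is a point and $\cO^\bullet p$ is $\cO_0$ or $\cO_1$. The identities and the inclusions of base points define a natural transformation $Y\Lambda\to\cO^\bullet p$. Indeed, both diagrams preserve base points, and an arrow out of a polygon $(T,v)$ ends at a polygon $(S,w)$. On such an arrow, $Y\Lambda$ composes along $T_w$ with base points at all vertices other than $v$, which is formula \eqref{eq:cosimplicial} for its image under $p$.

Since $\cO_0$ and $\cO_1$ are contractible, this transformation is an objectwise weak equivalence. We obtain natural weak equivalences
\[
\Omega^2\Map_{\NOp}(\Ass,\cO)\ \sim\ \holim_\cL Y\ \xrightarrow{\sim}\ \holim_\cC Y\Lambda\ \xrightarrow{\sim}\ \holim_\cC\cO^\bullet p\ \xleftarrow{\sim}\ \holim_\Delta\cO^\bullet.
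\]
The first is Lemma \ref{lem:loops} and the second is Lemma \ref{lem:cells}. The last two follow from (H1) and Lemma \ref{lem:cofinal}.
\end{proof}

\end{document}
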